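\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\C{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\weak{\rightharpoonup}
\def\rec{\Rightarrow}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\bar}{\overline}

\title{\Large\bf Reflection and boundary local time\\ for arbitrary reversible approximations of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
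\maketitle

\begin{abstract}
Suppose that reversible Markov chains converge in law to a symmetric diffusion on a Polish space. We prove that the chains obtained by rejecting all jumps out of an open set $D$ converge to the reflected diffusion. The rejected jumps, weighted by an escape probability, converge jointly to a boundary local time. No ellipticity, moment condition or heat kernel estimate is assumed. The conditions on $D$ involve only the limiting diffusion, and they hold for all but countably many bounded sublevel sets of any continuous function. Among sets with negligible boundary, we characterize those for which every way of confining the chains gives convergence. The theorem applies to degenerate random conductances, to measurable coefficients, to fractal domains and to interfaces above a hard wall.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded Lipschitz domain, with surface measure $\sigma$ and inward normal $\vec n$. Reflected Brownian motion in $D$ is the diffusion $Y$ whose Dirichlet form is $\frac12\int_D|\nabla f|^2dx$ on $H^1(D)$. It satisfies
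$$Y_t=Y_0+B_t+\int_0^t\vec n(Y_s)\,dL_s,$$
where the \emph{boundary local time} $L$ is the positive continuous additive functional (PCAF) with Revuz measure $\sigma/2$; see \cite{BH}. The simplest way to imitate $Y$ on a lattice is to run a random walk and reject the steps that would leave $D$. Burdzy and Chen \cite{BC08,BC13} proved that simple random walks on suitable grids in $D$ converge to $Y$. Fan \cite{Fan} constructed a discrete local time and proved joint convergence to $(Y,L)$, using Gaussian bounds and a local limit theorem that hold up to the boundary.

Rejecting steps makes sense for any Markov chain and any set. The chain may be a walk in a degenerate random environment. It may also be a fluctuating interface, with $D$ the set of configurations lying above a wall. In such models the scaling limit without the constraint is often known, while estimates up to the boundary are unavailable. This leads to the following question.

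\medskip
\noindent{\bf Question:} If Markov chains converge to a diffusion, do the chains confined to $D$ converge to the reflected diffusion? What then plays the role of the local time?
\medskip

We show that for reversible chains the answer to the first part is yes, with no further hypothesis on the chains. We answer the second part by a formula which is the same for every model and uses no geometric information about $\partial D$.

Earlier results rest on the structure of a particular class of models. Chen, Croydon and Kumagai \cite{CCK} treat percolation clusters and random conductances in half-spaces, quarter-spaces and boxes by heat kernel estimates. Other schemes for reflected Brownian motion are studied in \cite{DPS,HMM}. The closest work is that of Chen and Li \cite{CL}, who avoid heat kernel estimates. They prove convergence of stationary lattice chains in arbitrary bounded domains, assuming uniform lower and upper bounds on the conductances and locally uniform convergence of a discrete diffusion matrix to a continuous limit. They also allow limits with jumps, which we do not. For interfaces on a wall see \cite{FO,EL,LLTZ}. The general criterion of Labb\'e, Laslier, Toninelli and Zambotti \cite{LLTZ} does not need reversibility, but it asks for uniform Lipschitz bounds on the resolvents of the constrained chains. Convergence of additive functionals is derived from convergence of potentials in \cite{NTTU}, and is studied for varying processes in \cite{Noda}. Our theorem assumes nothing about the constrained chains or their potentials.

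The proof has two main steps. First, the chain rule for the \emph{limit} forces an asymptotic chain rule for the discrete energies. This localizes the convergence of Dirichlet forms, even though smooth functions may have unbounded discrete energy. For uniformly elliptic functionals on $\R^d$, such locality is a classical part of $\Gamma$-convergence \cite{DM}. Second, deleting edges lowers capacities, and we use this to transfer tightness from the free chains to the confined ones. We rely throughout on Mosco convergence \cite{Mosco,KS} and on the Kipnis--Varadhan inequality \cite{KV}.

Section 2 defines the confined chains and the discrete local time. Section 3 states the main result, Theorem \ref{T:main}, and its applications. Section 4 contains the localization of energy, and Section 5 the proof of the main theorem. The applications are proved in Section 6. Section 7 treats arbitrary Euclidean domains and fixed starting points.

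\section{Confined chains and discrete local time}

Let $E$ be a complete separable metric space and $m$ a Borel measure which is finite on bounded sets. Write $\C$ for the bounded Lipschitz functions with bounded support. Let $X$ be an $m$-symmetric diffusion on $E$, that is, a symmetric right process with continuous paths and infinite lifetime. Its Dirichlet form $(\cE,\F)$ is quasi-regular and strongly local. We assume that for every ball some $e\in\F$ equals $1$ on that ball. This is automatic if $m$ is finite, or if the form is regular and closed balls are compact.

For any form we write $\cE(u)=\cE(u,u)$ and $\cE_\lambda=\cE+\lambda\<\cdot,\cdot\>$. Elements of $\F$ are taken quasi-continuous. We use the following standard facts \cite{CF,FOT}.
\begin{itemize}
\item The energy measure $\Gamma(u)$, normalized to have mass $\cE(u)$, satisfies the Leibniz rule and the chain rule. It charges neither exceptional sets nor level sets of $u$.
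\item Given countably many quasi-continuous functions, there is a \emph{nest} of compact sets $K_j$ on which they are all continuous. The elements of $\F$ vanishing outside some $K_j$ are dense in $\F$.
\end{itemize}

For each $n$, let $V_n\subset E$ have finitely many points in each bounded set. Let $m_n$ be a strictly positive measure on $V_n$, and let $c_n(x,y)=c_n(y,x)\ge0$ satisfy $\sum_yc_n(x,y)<\infty$. The \emph{free chain} $X^n$ jumps from $x$ to $y$ at rate $c_n(x,y)/m_n(x)$, and is assumed not to explode. Its law from $x$ is $\P^n_x$. Its energy measure and Dirichlet form are
$$\Gamma_n(u)(x)=\frac12\sum_yc_n(x,y)(u(x)-u(y))^2,\qquad \cE_n(u)=\sum_x\Gamma_n(u)(x).$$
The resolvents of $X^n$ and $X$ are $R^n_\lambda$ and $R_\lambda$. Our only hypothesis on the chains is an invariance principle, averaged over the starting point:
\begin{equation}\tag{B}\label{B}
\P^n_{gm_n}\to\P_{gm}\quad\text{weakly on }\mathcal D([0,\infty),E),\quad\text{for every }0\le g\in\C .
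\end{equation}
It is assumed from now on.

For an open set $D$ put $D^{-\delta}=\{x:\dist(x,E\setminus D)>\delta\}$ and $D^{+\delta}=\{x:\dist(x,D)<\delta\}$. The exit time from a set $S$ is $\tau_S=\inf\{t\ge0:X_t\notin S\}$.

\begin{definition}
A \emph{confinement} to a bounded open set $D$ consists of sets $W_n$ and symmetric conductances $0\le c_n'\le c_n$, vanishing off $W_n\times W_n$, such that for some $\delta_n\downarrow0$,
$$V_n\cap D^{-\delta_n}\subset W_n\subset V_n\cap D^{+\delta_n},\qquad c'_n=c_n\ \text{ on }D^{-\delta_n}\times D^{-\delta_n}.$$
The \emph{confined chain} $Y^n$ on $W_n$ proposes the jumps of $X^n$ and accepts them with probability $c_n'/c_n$. The \emph{plain} confinement has $W_n=V_n\cap D$ and rejects exactly the jumps out of $D$.
\end{definition}

Let $\Q_n$, $\cL_n$ and $G^n_\lambda$ be the Dirichlet form, generator and resolvent of $Y^n$ on $L^2(W_n,m_n)$. Let $\pi_n$ and $\pi$ be the normalized restrictions of $m_n$ to $W_n$ and of $m$ to $D$. For $\lambda>0$ and $g\in\C$, define
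$$J_{\lambda,g}(D)=\inf_{f\in\F}\Big\{\Gamma(f)(\bar D)+\lambda\int_D(f-g)^2\,dm\Big\}.$$
This quantity increases with $D$.

\begin{definition}
A bounded open set $D$
\begin{enumerate}
\item[(a)] has \emph{negligible boundary} if $m(\partial D)=0$ and $\Gamma(f)(\partial D)=0$ for all $f\in\F$;
\item[(b)] is \emph{stable} if $J_{\lambda,g}(D)=\sup\{J_{\lambda,g}(O):O\text{ open},\ \bar O\subset D\}$ for all $\lambda$ and $g$;
\item[(c)] is \emph{exit-regular} if $\tau_D=\tau_{\bar D}$ holds $\P_m$-almost everywhere.
\end{enumerate}
\end{definition}

These properties do not involve the chains. They are also generic, by a monotonicity argument familiar from $\Gamma$-convergence \cite{DM}.

\begin{lem}\label{L:levels}
Let $(O_a)$ be bounded open sets, indexed by an interval, with $\bar O_a\subset O_b$ for $a<b$. For all but countably many $a$, the set $O_a$ has negligible boundary and is stable and exit-regular.
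\end{lem}

\begin{proof}
The boundaries are disjoint, so each $\sigma$-finite measure charges only countably many of them. Apply this to $m$ and to $\Gamma(f)$ for $f$ in a countable dense subset of $\F$. This gives (a).

The identity in (b) holds at each continuity point of the monotone function $a\mapsto J_{\lambda,g}(O_a)$. Countably many pairs $(\lambda,g)$ suffice. Indeed, $J_{\lambda,g}^{1/2}$ is $\sqrt\lambda$-Lipschitz in $g\in L^2(m)$, and $J_{\lambda,g}\le J_{\lambda',g}\le(\lambda'/\lambda)J_{\lambda,g}$ for $\lambda<\lambda'$.

Finally, $\tau_{O_a}\le\tau_{\bar O_a}\le\tau_{O_b}$ for $a<b$. So (c) holds at each continuity point of $a\mapsto\E_\mu e^{-\tau_{O_a}}$, where $\mu$ is a finite measure equivalent to $m$.
\end{proof}

The lemma applies to the sets $D^{\pm\delta}$, and to the bounded sublevel sets of a continuous function.

\begin{definition}[Discrete local time]\label{D:lt}
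Let $\zeta_n$ be the time of the first rejection. For $\lambda>0$ put
$$p_{n,\lambda}(x)=\E^n_x\big[1-e^{-\lambda\zeta_n}\big],\qquad
\ell^{n,\lambda}_t=\sum_{s\le t}p_{n,\lambda}(Y^n_s)\,{\bf 1}\{\text{a jump is rejected at time }s\}.$$
\end{definition}

\begin{remark}
The weight of a rejection is the probability that no further rejection occurs during an independent exponential time. Repeated rejections in a small trap at the boundary therefore count very little. No normalizing constant and no partition of $\partial D$ are needed.

The continuous counterparts are $p_\lambda(x)=\E_x[1-e^{-\lambda\tau_D}]$ and the averaged harmonic measure
$$\omega_\lambda(dz)=\lambda\int_D\E_x\big[e^{-\lambda\tau_D};\,X_{\tau_D}\in dz\big]\,m(dx).$$
This measure exists even when $\partial D$ has no surface measure. Harmonic measure also serves as the boundary clock in \cite{KM}.
\end{remark}

\section{Main result and applications}

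Let $\Q$ be the lower semicontinuous envelope on $L^2(D,m)$ of the quadratic form
$$u\mapsto\inf\{\Gamma(f)(\bar D):f\in\F,\ f|_D=u\}.$$
It is a closed, densely defined form. In the setting of Theorem \ref{T:main}(i), it is the closure of $f|_D\mapsto\Gamma(f)(D)$; see Proposition \ref{P:mosco}. The \emph{reflected diffusion} $Y$ is the Markov process with the semigroup of $\Q$.

Let $\|\cdot\|_*$ be the norm dual to $\Q_1^{1/2}$, and identify a function $g$ with the functional $w\mapsto\int_Dgw\,dm$. We shall see in Section 5 that
\begin{equation}\label{E:KV}
\E_\pi\sup_{t\le T}\Big|\int_0^tg(Y_s)\,ds\Big|^2\le C_T\|g\|_*^2,\qquad g\in\C.
\end{equation}
By density, every functional $\kappa$ with $\|\kappa\|_*<\infty$ then defines a continuous additive functional $A^\kappa$ of $Y$. When $\Q$ is regular and $\kappa$ is a measure of finite energy, $A^\kappa$ is the PCAF with Revuz measure $\kappa$ \cite[Section 5.1]{FOT}.

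Unless stated otherwise, the initial laws $\nu_n$ of $Y^n$ satisfy $\nu_n\le C\pi_n$ and converge weakly to a law $\nu$, and $Y$ starts from $\nu$. Processes converge in law in the Skorokhod topology on $[0,\infty)$.

\begin{thm}\label{T:main}
Assume \eqref{B}. Let $D$ be a bounded open set with $m(D)>0$ and negligible boundary.
\begin{enumerate}
\item[(i)] If $D$ is stable, then $Y$ has a continuous version in $\bar D$, and $Y^n\to Y$ for every confinement.
\item[(ii)] If $D$ is stable and exit-regular, then $(Y^n,\ell^{n,\lambda})\to(Y,\ell^\lambda)$ for every confinement and every $\lambda>0$. Here $\ell^\lambda=A^{\kappa_\lambda}$ with $\kappa_\lambda=\Q_\lambda(1-p_\lambda,\cdot)$. This process is nondecreasing and has Revuz measure $\omega_\lambda$:
\begin{equation}\label{E:revuz}
m(D)\,\E_\pi\int_0^tg(Y_s)\,d\ell^\lambda_s=t\int_{\partial D}g\,d\omega_\lambda,\qquad g\in\C.
\end{equation}
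\item[(iii)] Let $D$ be stable, $g\in\C$ and $\|g_n-g\|_{L^2(m_n)}\to0$. Put $f_n=R_1^ng_n$ and $f=R_1g$. Let $K^n_t$ be the sum of $f_n(x)-f_n(y)$ over the jumps $x\to y$ rejected by time $t$. Then $(Y^n,K^n)\to(Y,A^\kappa)$ for every confinement, where $\kappa=g-\Q_1(f,\cdot)$.
\item[(iv)] If $D$ is not stable, there is a confinement for which the stationary chains $Y^n$ do not converge in law.
\end{enumerate}
\end{thm}

Part (iii) is the convergence of the boundary term in the Skorokhod decomposition. For simple random walk in a Lipschitz domain one can take $f_n=f\in C_c^\infty(\R^d)$. Green's formula then gives $A^\kappa=\int\partial_{\vec n}f(Y)\,dL$. This is the approach to the local time that is raised, but not pursued, in the introduction of \cite{Fan}.

\medskip
\noindent{\bf Euclidean domains.} By the \emph{Euclidean setting} we mean $E=\R^d$, $m=\rho\,dx$ and $\cE(f)=\frac12\int{\bf a}\nabla f\cdot\nabla f\,dm$. The function $\rho$ and the symmetric matrix ${\bf a}$ are measurable and bounded above and below by positive constants.

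\begin{thm}\label{T:euclid}
In the Euclidean setting, a bounded open set $D$ with $|\partial D|=0$ is stable if and only if the restrictions of $H^1(\R^d)$ functions are dense in $H^1(D)$. In that case
\begin{equation}\label{E:neumann}
\Q(u)=\frac12\int_D{\bf a}\nabla u\cdot\nabla u\,dm,\qquad u\in H^1(D).
\end{equation}
\end{thm}

Density holds for extension domains, for domains with continuous boundary, and for planar Jordan domains \cite{Lewis}. Lipschitz domains and planar Jordan domains of null boundary area are exit-regular, by Wiener's criterion. Theorem \ref{T:main} therefore adds reflection and local time to approximations of diffusions with measurable coefficients, such as those of Stroock and Zheng \cite{SZ}.

It does the same for every stationary ergodic conductance model on $\Z^d$ whose variable speed walk obeys a quenched invariance principle with nondegenerate limit. To verify \eqref{B}, let $\Phi_N$ be the supremum over $n\ge N$ of the bounded Lipschitz distance between the rescaled walk from the origin and its limit. Then $\E\Phi_N\to0$, and the ergodic theorem applied to $\Phi_N$ gives \eqref{B} almost surely. This covers all supercritical i.i.d.\ conductances, on their infinite cluster \cite{ABDH}, and the degenerate ergodic conductances of \cite{BS}.

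In a Lipschitz domain we can also recover the classical local time.

\begin{thm}\label{T:lip}
In the Euclidean setting, let $D$ be a bounded Lipschitz domain and let $L$ be the PCAF of $Y$ with Revuz measure $\sigma/2$. Then $(Y^n,L^n)\to(Y,L)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $L^n=\int g_{k_n}(Y^n)\,d\ell^{n,1}$, where $k_n\to\infty$ slowly enough and $g_k\ge0$ are certain continuous functions depending only on $X$ and $D$.
\item[(b)] $X$ is Brownian motion, $\rho=1$, and $L^n=(2\lambda_n)^{-1/2}\ell^{n,\lambda_n}$, where the integers $\lambda_n\to\infty$ slowly enough.
\item[(c)] $V_n=\eps\Z^d$ with $\eps=\eps_n\to0$, $m_n\equiv\eps^d$, the confinement is plain, and
$$L^n_t=\frac12\int_0^t\frac{\sigma_n(Y^n_s)}{m_n(Y^n_s)}\,ds .$$
Here the measures $\sigma_n$ converge weakly to $\sigma$ and satisfy $\sigma_n(z)\le C\eps^{d-1}$. Each point charged by $\sigma_n$ is joined, by at most $C$ lattice steps in $W_n$, to a point whose distance to $\partial D$ lies in $[R\eps,C\eps]$, where $R$ depends only on $D$. The conductances of the nearest neighbor edges $e$ satisfy
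\begin{equation}\label{E:res}
\lim_{\delta\to0}\limsup_{n\to\infty}\ \eps^{2d-2}\!\!\sum_{e\text{ with both ends in }D\setminus D^{-\delta}}\frac1{c_n(e)}=0 .
\end{equation}
\end{enumerate}
\end{thm}

The formula in (c) is Fan's \cite[Definition 2.2]{Fan}. For ergodic conductances $c_n(e)=\eps^{d-2}w_e$, condition \eqref{E:res} holds almost surely as soon as $\E[1/w_e]<\infty$.

\medskip
\noindent{\bf Interfaces above a wall.} Let $E$ be the space of continuous functions on $[0,1]$ vanishing at both ends, with metric $1\wedge\|h-h'\|_\infty$. Let $m$ be the law of the Brownian bridge. Let $X$ solve the stochastic heat equation $\partial_tX=\frac12\partial_x^2X+\dot W$, with space-time white noise and Dirichlet boundary conditions.

\begin{thm}\label{T:wall}
For every $a>0$, the set $D=\{h:\min h>-a\}$ has negligible boundary and is stable and exit-regular. Consequently, suppose that finite reversible interface dynamics converge in equilibrium to $X$ in $\mathcal D([0,\infty),E)$. Then the same dynamics with a hard wall at height $-a$ converge in equilibrium to the Nualart--Pardoux equation \cite{NP} reflected at $-a$.
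\end{thm}

No gradient condition, monotonicity or convexity is needed for this step. The case $a=0$ is not covered, since $m(D)$ is then zero.

\section{Localization of energy}

We use the convergence of Kuwae and Shioya \cite{KS}. Let $\mu_n,\mu$ be measures with $\mu_n(g)\to\mu(g)$ for $g\in\C$. For $u_n\in L^2(\mu_n)$, we write $u_n\weak u$ if the norms are bounded and $\<u_n,g\>\to\<u,g\>$ for all $g\in\C$. We write $u_n\to u$ if in addition the norms converge. This is equivalent to
$$\inf_{g\in\C}\big(\|u-g\|+\limsup_n\|u_n-g\|\big)=0 .$$
Bounded sequences have weakly convergent subsequences, and inner products of weakly and strongly convergent sequences converge. Lipschitz maps vanishing at $0$ preserve strong convergence. Hence, for uniformly bounded functions, the product of a weakly and a strongly convergent sequence converges weakly.

We write $u_n\rec u$, and call $(u_n)$ a \emph{recovery sequence}, if $u_n\to u$ and $\cE_n(u_n)\to\cE(u)<\infty$. The next lemma holds for any closed forms, and we shall use it for $\Q_n$ as well as for $\cE_n$.

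\begin{lem}\label{L:KS}
Suppose that $\<g,R^n_\lambda g\>\to\<g,R_\lambda g\>$ for all $\lambda>0$ and $g\in\C$.
\begin{enumerate}
\item[(a)] If $g_n\to g$, then $R^n_\lambda g_n\rec R_\lambda g$, and the semigroups applied to $g_n$ converge strongly.
\item[(b)] If $u_n\weak u$, then $\cE(u)\le\liminf\cE_n(u_n)$. Every $u\in\F$ has a recovery sequence.
\item[(c)] If $u_n\rec u$, $v_n\weak v$ and $\sup\cE_n(v_n)<\infty$, then $\cE_n(u_n,v_n)\to\cE(u,v)$. In particular, recovery sequences form a linear space.
\item[(d)] If $u_n\weak u$ and $\limsup\cE_{n,\lambda}(u_n)\le\cE_\lambda(u)<\infty$, then $u_n\rec u$.
\end{enumerate}
\end{lem}

\begin{proof}
Polarization gives $R^n_\lambda g\weak R_\lambda g$. The convex functions $\lambda\mapsto\<g,R^n_\lambda g\>$ have derivatives $-\|R^n_\lambda g\|^2$, so the norms converge too. Thus the resolvents converge strongly. By \cite[Theorem 2.4]{KS}, this is equivalent to strong convergence of the semigroups and to (b). The rest of (a) follows from $\cE_{n,\lambda}(R^n_\lambda g_n)=\<g_n,R^n_\lambda g_n\>$. For (c), apply (b) to $u_n+tv_n$ and let $t\to0$ from each side. Part (d) holds because the norm and the energy are both lower semicontinuous.
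\end{proof}

By \eqref{B}, the lemma applies to the free forms. The next lemma is where strong locality of the limit enters. We write $\Delta u=u(y)-u(x)$ for the increment along a pair $(x,y)$.

\begin{lem}[Asymptotic chain rule]\label{L:chain}
Let $u_n\rec u$.
\begin{enumerate}
\item[(a)] If $F$ is Lipschitz and piecewise $C^1$ with $F(0)=0$, then $F(u_n)\rec F(u)$. Hence the uniformly bounded recovery sequences form an algebra.
\item[(b)] For every $\eta>0$, $\ \sum_{x,y}c_n(x,y){\bf 1}\{|\Delta u_n|\ge\eta\}\to0$.
\item[(c)] Suppose $0\le u_n\le1$. If $v_n\weak v$, with $\|v_n\|_\infty$ and $\cE_n(v_n)$ bounded, then
$$\int u\,d\Gamma(v)\le\liminf_n\int u_n\,d\Gamma_n(v_n).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $|F'|\le1$. Put $H(t)=\int_0^t(1-F'^2)^{1/2}$. The plane curve $(F,H)$ has unit speed, and a chord is no longer than its arc. Therefore
$$\cE_n(F(u_n))+\cE_n(H(u_n))\le\cE_n(u_n)\longrightarrow\cE(u)=\cE(F(u))+\cE(H(u)),$$
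where the equality is the chain rule. Both terms on the left are lower semicontinuous, so both converge. Products are obtained from squares by polarization.

(b) Take $F(t)=k^{-1}\sin kt$ and $H(t)=k^{-1}(1-\cos kt)$, with $k=4/\eta$. By (a) and the chain rule,
$$\cE_n(u_n)-\cE_n(F(u_n))-\cE_n(H(u_n))\to0 .$$
The expression $(\Delta u_n)^2-(\Delta F(u_n))^2-(\Delta H(u_n))^2$ is nonnegative, and it is at least $3\eta^2/4$ when $|\Delta u_n|\ge\eta$.

(c) By Lemma \ref{L:KS}(b) and truncation, $v\in\F$ and there is a uniformly bounded $z_n\rec v$. The identity
$$2\int u\,d\Gamma(v,z)=\cE(v,zu)+\cE(z,vu)-\cE(vz,u)$$
holds for bounded functions, for the discrete forms as well as for the limit. With $(u_n,v_n,z_n)$ inserted, each term on the right pairs a recovery sequence with a weakly convergent sequence of bounded energy. So $\int u_n\,d\Gamma_n(v_n,z_n)\to\int u\,d\Gamma(v)$. For the same reason $\int u_n\,d\Gamma_n(z_n)\to\int u\,d\Gamma(v)$. Now use $\Gamma_n(v_n)\ge2\Gamma_n(v_n,z_n)-\Gamma_n(z_n)$.
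\end{proof}

Convergence of paths supplies cutoff functions with the right supports.

\begin{lem}\label{L:cutoff}
\begin{enumerate}
\item[(a)] Let $U$ be bounded, open and exit-regular. Put $\varphi^U(x)=\E_x[1-e^{-\tau_U}]$, and define $\varphi^U_n$ in the same way from $X^n$. These functions vanish off $U$ and are positive on $U$, and $\varphi_n^U\rec\varphi^U$.
\item[(b)] If $f_n\rec f$, then $\Gamma_n(f_n)\to\Gamma(f)$ weakly on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functional $e^{-\tau_U}$ is continuous at each continuous path with $\tau_U=\tau_{\bar U}$. So \eqref{B} gives $\varphi_n^U\weak\varphi^U$. These functions are the $1$-resolvents of ${\bf 1}_U$ for the killed processes. Hence
$$\cE_{n,1}(\varphi^U_n)=\int\varphi^U_n\,dm_n\to\int\varphi^U\,dm=\cE_1(\varphi^U),$$
and Lemma \ref{L:KS}(d) applies.

(b) By Lemma \ref{L:levels}, any open set $O$ is an increasing union of sets $U$ as in (a). Apply Lemma \ref{L:chain}(c) with $u_n=1\wedge k\varphi_n^U$ and $v_n=(-M)\vee f_n\wedge M$. Letting $k,M\to\infty$ and $U\uparrow O$ gives $\Gamma(f)(O)\le\liminf\Gamma_n(f_n)(O)$. The total masses converge, so the portmanteau theorem applies.
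\end{proof}

Now fix a confinement to a set $D$ with negligible boundary. Then $m_n|_{W_n}\to m|_D$ weakly. Convergence of functions on $W_n$ refers to these measures.

\begin{lem}\label{L:local}
Let $u_n\weak u$ on $W_n$, with $|u_n|\le M$ and $\Q_n(u_n)\to q<\infty$. Let $U=D^{-\delta}$ be exit-regular and let $a>0$. There is $v\in\F$ with $|v|\le M$ such that
$$v=u\ \text{ a.e.\ on }\{\varphi^U>a\},\qquad \Gamma(v)(\{\varphi^U>a\})\le q .$$
\end{lem}

\begin{proof}
Put $\eta=a/4$ and $\varphi_n=\varphi_n^U$. Define
$$\chi_n=1\wedge(\varphi_n/\eta-1)^+,\qquad\psi_n=1\wedge(\varphi_n/\eta-3)^+,\qquad v_n=\chi_nu_n,$$
with $v_n=0$ off $U$. Then $\chi_n\rec\chi$ and $\psi_n\rec\psi$, where $\chi$ and $\psi$ are the same functions of $\varphi^U$. Also $v_n\weak v:=\chi u$. For large $n$, all vertices of $U$ belong to $W_n$, and $c_n'=c_n$ on $U\times U$.

Call a pair \emph{long} if $|\Delta\varphi_n|\ge\eta$. By Lemma \ref{L:chain}(b), long pairs contribute $o(1)$ to the energy of any uniformly bounded sequence. If a pair is not long and $\chi_n>0$ at one end, then both ends lie in $U$. Therefore
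$$\cE_n(v_n)\le2\Q_n(u_n)+2M^2\cE_n(\chi_n)+o(1),$$
and $v\in\F$. If a pair is not long and $\psi_n>0$ at one end, then $\chi_n=1$ at both ends. Therefore
$$\int\psi_n\,d\Gamma_n(v_n)\le\Q_n(u_n)+o(1).$$
Lemma \ref{L:chain}(c) gives $\int\psi\,d\Gamma(v)\le q$. Finally, $\chi=\psi=1$ on $\{\varphi^U>a\}$.
\end{proof}

The discrete counterpart of $J_{\lambda,g}(D)$ is
\begin{equation}\label{E:Jn}
J^n_{\lambda,g}=\min_u\big\{\Q_n(u)+\lambda\|u-g\|^2\big\}=\lambda\|g\|^2-\lambda^2\<g,G^n_\lambda g\>,
\end{equation}
with norms and inner products in $L^2(W_n,m_n)$.

\begin{prop}\label{P:mosco}
For all $\lambda>0$ and $g\in\C$,
\begin{equation}\label{E:sandwich}
\sup_{\bar O\subset D}J_{\lambda,g}(O)\le\liminf_nJ^n_{\lambda,g}\le\limsup_nJ^n_{\lambda,g}\le J_{\lambda,g}(D).
\end{equation}
If $D$ is stable, then Lemma \ref{L:KS} applies to $\Q_n$ and $\Q$, and $\Q(f|_D)=\Gamma(f)(D)$ for $f\in\F$. Moreover, if $f_n\rec f$, then $f_n|_{W_n}$ is a recovery sequence for $f|_D$ with respect to $\Q_n$, and
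\begin{equation}\label{E:lost}
\sum_{x\in W_n}\sum_y(c_n-c_n')(x,y)\,(\Delta f_n)^2\to0 .
\end{equation}
\end{prop}

\begin{proof}
If $f_n\rec f$, then Lemma \ref{L:cutoff}(b) gives
\begin{equation}\label{E:upper}
\limsup_n\Q_n(f_n)\le\limsup_n\Gamma_n(f_n)(W_n)\le\Gamma(f)(\bar D).
\end{equation}
This proves the upper bound in \eqref{E:sandwich}.

For the lower bound, let $u_n=\lambda G^n_\lambda g$ be the minimizers. They are bounded by $M=\|g\|_\infty$. Pass to a subsequence realizing the lower limit, along which $u_n\weak u$ and $\Q_n(u_n)\to q$. Then
$$q+\lambda\|u-g\|^2\le\liminf_nJ^n_{\lambda,g}.$$
Choose exit-regular sets $U_i=D^{-\delta_i}\uparrow D$, and a compact nest $(K_j)$ on which all the $\varphi^{U_i}$ are continuous. Take $e\in\F$ with $0\le e\le1$ and $e=1$ near $\bar D$. After passing to a subsequence of the nest, there are $e_j\to e$ in $\F$ with $0\le e_j\le1$ and $e_j=0$ off $K_j$.

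Fix $O$ with $\bar O\subset D$, and fix $j$. The compact set $\bar O\cap K_j$ lies in $\{\varphi^{U_i}>a\}$ for some $i$ and $a>0$. Let $v$ be given by Lemma \ref{L:local}. Then $e_jv=e_ju$ a.e.\ on $O$. By the Leibniz rule and $\Gamma(e)(\bar O)=0$,
$$\Gamma(e_jv)(\bar O)^{1/2}\le q^{1/2}+M\,\cE(e_j-e)^{1/2}.$$
Use $e_jv$ as a competitor and let $j\to\infty$. This gives $J_{\lambda,g}(O)\le q+\lambda\|u-g\|^2$, and \eqref{E:sandwich} follows.

Now let $D$ be stable. By the definition of $\Q$, we have $J_{\lambda,g}(D)=\min_u\{\Q(u)+\lambda\|u-g\|^2\}$. So \eqref{E:Jn} and \eqref{E:sandwich} verify the hypothesis of Lemma \ref{L:KS}.

Clearly $\Q(f|_D)\le\Gamma(f)(D)$. For the converse, let $f$ be bounded, and apply Lemma \ref{L:local} to a truncated $\Q_n$-recovery sequence for $f|_D$. The resulting $v$ equals $f$ a.e., hence quasi-everywhere, on the quasi-open set $\{\varphi^U>a\}$. So $\Gamma(f)(\{\varphi^U>a\})\le\Q(f|_D)$. Let $a\downarrow0$ and $U\uparrow D$. Unbounded $f$ are handled by approximation in $\F$.

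Lower semicontinuity and \eqref{E:upper} now show that $\Q_n(f_n)$ and $\Gamma_n(f_n)(W_n)$ both tend to $\Q(f|_D)$. The sum in \eqref{E:lost} is twice their difference.
\end{proof}

\section{Proof of main theorem}

Until the proof of part (iv), $D$ is stable. Let $\|\cdot\|_{*,n}$ be the norm dual to $\Q_{n,1}^{1/2}$. We first recall two standard inequalities for reversible chains.

\begin{lem}
For all functions $w,b$ on $W_n$ and all large $n$,
\begin{align}
\P_{\pi_n}\Big(\sup_{t\le T}|w(Y^n_t)|\ge1\Big)&\le C_T\,\Q_{n,1}(w),\label{E:max}\\
\E_{\pi_n}\sup_{t\le T}\Big|\int_0^tb(Y^n_s)\,ds\Big|^2&\le C_T\,\|b\|_{*,n}^2.\label{E:KVn}
\end{align}
\end{lem}

\begin{proof}
Let $h(x)=\E_xe^{-\theta}$, where $\theta$ is the entrance time of $\{|w|\ge1\}$. This is the equilibrium potential of that set, so $\<1,h\>=\Q_{n,1}(h)\le\Q_{n,1}(w)$. Since $m_n(W_n)\to m(D)>0$, \eqref{E:max} follows.

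For \eqref{E:KVn}, put $u=G^n_1b$. Then $b=u-\cL_nu$ and $\Q_{n,1}(u)=\|b\|_{*,n}^2$. Let $M$ and $M^*$ be the Dynkin martingales of $u$ along the path and along its reversal from time $T$. As in \cite{KV,LZ},
$$-2\int_0^t\cL_nu(Y^n_s)\,ds=M_t+M^*_T-M^*_{T-t}$$
outside the jump times. Both martingales have variance $2T\Q_n(u)/m_n(W_n)$ at time $T$. Apply Doob's inequality to them, and the Cauchy--Schwarz inequality to $\int_0^tu(Y^n_s)\,ds$.
\end{proof}

Say that an array of sets $S_{n,k}\subset V_n$ is \emph{rare for the free chains} if, for all $T$ and all $0\le g\in\C$,
$$\lim_k\limsup_n\P^n_{gm_n}(X^n\text{ visits }S_{n,k}\text{ by time }T)=0 .$$

\begin{lem}\label{L:rare}
If $(S_{n,k})$ is rare for the free chains, then for all $T$,
$$\lim_k\limsup_n\P_{\pi_n}(Y^n\text{ visits }S_{n,k}\text{ by time }T)=0 .$$
\end{lem}

\begin{proof}
Fix $\eta>0$, and take $e\in\F$ with $0\le e\le1$ and $e=1$ near $\bar D$. Choose $\lambda\ge1$ and then $g\in\C$ with $0\le g\le1$ so that $r=\lambda R_\lambda g$ satisfies $\cE_1(r-e)<\eta$. Put $r_n=\lambda R^n_\lambda g$. By \eqref{E:upper}, $\limsup\Q_{n,1}(1-r_n)\le\eta$.

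Let $\theta$ be the entrance time of $X^n$ into $S_{n,k}$, and put $s_n(x)=\E^n_x[e^{-\lambda\theta}r_n(X^n_\theta)]$. This function equals $r_n$ on $S_{n,k}$, and it is $\cE_{n,\lambda}$-orthogonal to the functions vanishing there. Hence
$$\Q_{n,1}(s_n)\le\cE_{n,\lambda}(s_n)=\cE_{n,\lambda}(r_n,s_n)=\lambda\<g,s_n\>\le\lambda\,\E^n_{gm_n}e^{-\lambda\theta}.$$
The right side tends to $0$ as $n\to\infty$ and then $k\to\infty$. Apply \eqref{E:max} to $w=1-r_n+s_n$, which equals $1$ on $S_{n,k}$, and let $\eta\to0$.
\end{proof}

\begin{lem}\label{L:tight}
The stationary chains $Y^n$ are tight, and their limit points have continuous paths.
\end{lem}

\begin{proof}
\emph{Step 1: recovery sequences.} Let $w_n$ be a $\Q_n$-recovery sequence and let $t_n\to0$. We claim that
\begin{equation}\label{E:equi}
\Q_{n,1}(e^{t_n\cL_n}w_n-w_n)\to0 .
\end{equation}
For $w_n=G_1^ng$ with $g\in\C$, the spectral theorem bounds the left side by $t_n\|g\|^2$. In general, Lemma \ref{L:KS} lets us choose $g$ so that $\lim\Q_{n,1}(w_n-G^n_1g)$ is arbitrarily small. Since $I-e^{t\cL_n}$ contracts $\Q_{n,1}$, the claim follows.

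Now let $z_n\rec z$ be a uniformly bounded recovery sequence for the free forms. By Lemma \ref{L:chain}(a) and Proposition \ref{P:mosco}, \eqref{E:equi} holds for both $z_n$ and $z_n^2$. Put $b_n(x)=\E_x(z_n(Y^n_{t_n})-z_n(x))^2$. Then
$$b_n=(e^{t_n\cL_n}z_n^2-z_n^2)-2z_n(e^{t_n\cL_n}z_n-z_n).$$
By \eqref{E:max}, $\sup_{t\le T}b_n(Y^n_t)\to0$ in probability. Together with the strong Markov property, this is Aldous's criterion for $z_n(Y^n)$. By Lemma \ref{L:chain}(b), the expected number of jumps of $z_n(Y^n)$ larger than $\eta$ before time $T$ tends to $0$. So $z_n(Y^n)$ is tight with continuous limits.

\emph{Step 2: Lipschitz functions.} Let $f\in\C$ and $\eta>0$. Put $z_{n,k}=kR^n_kf$ and $S_{n,k}=\{|z_{n,k}-f|>\eta\}$. Let $\xi_k$ be an independent exponential time of rate $k$. The strong Markov property at the entrance time of $S_{n,k}$ gives
$$\eta\,\P^n_{gm_n}(X^n\text{ visits }S_{n,k}\text{ by time }T)\le\E^n_{gm_n}\sup_{t\le T}|f(X^n_{t+\xi_k})-f(X^n_t)| .$$
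By \eqref{B} and the continuity of $X$, the array $(S_{n,k})$ is rare for the free chains. By Lemma \ref{L:rare}, $f(Y^n)$ is therefore approximated by $z_{n,k}(Y^n)$, locally uniformly in probability, as $n\to\infty$ and then $k\to\infty$. Step 1 shows that $f(Y^n)$ is tight with continuous limits.

\emph{Step 3: compact containment.} By \eqref{B}, Prokhorov's theorem and a diagonal choice, there are compact sets $K_k$ such that $(V_n\setminus K_k)$ is rare for the free chains. Lemma \ref{L:rare} gives compact containment for $Y^n$. With Step 2, tightness follows from \cite[Theorem 3.9.1]{EK}. Limit paths are continuous because countably many functions in $\C$ separate points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Since $\nu_n\le C\pi_n$, Lemma \ref{L:tight} also holds under $\nu_n$. The densities $d\nu_n/dm_n$ converge weakly to $d\nu/dm$. For $g_0,\dots,g_j\in\C$, the functions
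$$g_0\,e^{t_1\cL_n}\big(g_1\cdots e^{t_j\cL_n}g_j\big)$$
converge strongly, by Proposition \ref{P:mosco} and Lemma \ref{L:KS}(a). So the finite-dimensional distributions converge to those of $Y$. Limit paths lie in $\bar D$ because $W_n\subset D^{+\delta_n}$.
\end{proof}

Inequality \eqref{E:KV} now follows from \eqref{E:KVn} and Fatou's lemma, since $\|g\|_{*,n}^2=\<g,G^n_1g\>\to\|g\|_*^2$.

\begin{lem}\label{L:AF}
Let $b_n$ be functions on $W_n$ and $\kappa$ a functional such that
\begin{equation}\label{E:energy}
\inf_{g\in\C}\Big(\|\kappa-g\|_*+\limsup_n\|b_n-g\|_{*,n}\Big)=0 .
\end{equation}
Then $\big(Y^n,\int_0^\cdot b_n(Y^n_s)\,ds\big)\to(Y,A^\kappa)$. Condition \eqref{E:energy} holds if $\<b_n,\cdot\>=\Q_{n,\lambda}(u_n,\cdot)$ and $\kappa=\Q_\lambda(u,\cdot)$, where $u_n$ is a $\Q_n$-recovery sequence for $u$.
\end{lem}

\begin{proof}
For $b_n=\kappa=g\in\C$, use (i) and the continuous mapping theorem. The general case follows from \eqref{E:KV}, \eqref{E:KVn} and $\nu_n\le C\pi_n$.

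For the last assertion, replacing $u_n$ by $u_n+(\lambda-1)G^n_1u_n$ reduces to $\lambda=1$. Then
$$\|b_n-g\|_{*,n}^2=\Q_{n,1}(u_n-G^n_1g)\to\|\kappa-g\|_*^2,$$
and $\C$ is dense for $\|\cdot\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)--(iv)]
(ii) We drop $\lambda$ from the notation for $p_n$ and $p$. The free chains started from $\pi_n$ converge to $X$ started from $\pi$. Realize this convergence almost surely, and attach independent acceptance decisions to the jumps. The first rejection occurs between the exit times from $D^{-\delta_n}$ and from $D^{+\delta_n}$. Exit-regularity gives $\zeta_n\to\tau_D$, and $X^n_{\zeta_n-}\to X_{\tau_D}$ on $\{\tau_D<\infty\}$. In particular $p_n\weak p$.

Put $k_n(x)=\sum_y(c_n-c_n')(x,y)$, so that rejections occur at rate $k_n/m_n$. The resolvent equation for the chain killed at $\zeta_n$ is
\begin{equation}\label{E:killed}
\Q_{n,\lambda}(p_n,w)+\sum_{W_n}k_np_nw=\lambda\<1,w\>\qquad\text{for all }w.
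\end{equation}
Taking $w=p_n$ gives
$$\Q_{n,\lambda}(p_n)+\sum_{W_n}k_np_n^2\longrightarrow\lambda\int_Dp\,dm=\cE_\lambda(p)=\Q_\lambda(p).$$
The last equality holds because $\Gamma(p)$ does not charge $\{p=0\}$. By Lemma \ref{L:KS}(d), $p_n$ is a recovery sequence for $p$. It follows that $\sum k_np_n^2\to0$.

The compensator of $\ell^{n,\lambda}$ is $\int b_n(Y^n_s)\,ds$, with $b_n=k_np_n/m_n$. By \eqref{E:killed}, $\<b_n,\cdot\>=\Q_{n,\lambda}(1-p_n,\cdot)$, so Lemma \ref{L:AF} applies. The compensated process is a martingale whose variance at time $T$ under $\pi_n$ is
$$T\sum_{W_n}k_np_n^2\big/m_n(W_n)\to0 .$$
This proves the joint convergence. The limit is nondecreasing because each $\ell^{n,\lambda}$ is.

By symmetry of the killed resolvent, for $g\in\C$,
$$\sum_{W_n}k_np_ng=\lambda\,m_n(W_n)\,\E_{\pi_n}\big[e^{-\lambda\zeta_n}g(X^n_{\zeta_n-})\big]\longrightarrow\int g\,d\omega_\lambda .$$
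Under $\pi_n$, the variable $\int_0^tg(Y^n)\,d\ell^{n,\lambda}$ has mean $t\sum k_np_ng/m_n(W_n)$. It converges in law to $\int_0^tg(Y)\,d\ell^\lambda$, and it is bounded in $L^2$ by \eqref{E:KVn}. This proves \eqref{E:revuz}.

(iii) The compensator of $K^n$ is $\int b_n(Y^n_s)\,ds$, where
$$\<b_n,w\>=\sum_{x\in W_n}w(x)\sum_y(c_n-c'_n)(x,y)(f_n(x)-f_n(y))=\Q_{n,1}(G_1^ng_n-f_n,w).$$
By Proposition \ref{P:mosco}, Lemma \ref{L:AF} applies. The martingale part tends to zero by \eqref{E:lost}.

(iv) Choose $\lambda,g$ with $J_-:=\sup_{\bar O\subset D}J_{\lambda,g}(O)<J_{\lambda,g}(D)$. By Lemma \ref{L:levels}, there are arbitrarily small $\delta$ for which both $D^{\pm\delta}$ are stable with negligible boundary. For the plain confinement to $D^{-\delta}$, the numbers $J^n_{\lambda,g}$ have a limit at most $J_-$. For $D^{+\delta}$ they have a limit at least $J_{\lambda,g}(D)$.

Let $\delta=\delta_n\downarrow0$ slowly, and use $D^{-\delta_n}$ for odd $n$ and $D^{+\delta_n}$ for even $n$. This is a confinement to $D$ for which $J^n_{\lambda,g}$ does not converge. By \eqref{E:Jn}, neither does
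$$\E_{\pi_n}\Big[g(Y^n_0)\int_0^\infty e^{-\lambda t}g(Y^n_t)\,dt\Big].$$
This is the expectation of a bounded continuous functional of the path.
\end{proof}

\begin{example}
Both reversibility and convergence of paths are needed. Take $D=(0,1)$, the plain confinement, and simple random walk on $\eps\Z$ with jump rate $\eps^{-2}$.

(a) Change the walk at three sites. From $\eps$ it jumps to $0$. From $0$ it jumps to $\pm2\eps$, and from $2\eps$ to $\eps$ or $4\eps$, with equal probabilities. The position is a martingale if the site $\eps$ is given the value $0$, and the walk still converges to Brownian motion. The confined walk is absorbed at $\eps$.

(b) Instead, move the vertex nearest to $1/2$ to a point outside $\bar D$, keeping its edges. The chain is reversible, and its finite-dimensional distributions under $gm_n$ still converge to those of Brownian motion. The confined chain cannot cross $1/2$. So Mosco convergence of the free forms cannot replace \eqref{B}.
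\end{example}

\section{Proofs of the applications}

\begin{proof}[Proof of Theorem \ref{T:euclid}]
Let $I_{\lambda,g}$ be the minimum over $u\in H^1(D)$ of the form \eqref{E:neumann} plus $\lambda\int_D(u-g)^2dm$. For every bounded open $D$,
\begin{equation}\label{E:inner}
\sup_{\bar O\subset D}J_{\lambda,g}(O)=I_{\lambda,g}.
\end{equation}
For ``$\le$'', multiply the minimizer by a function in $C_c^\infty(D)$ equal to $1$ near $\bar O$. For ``$\ge$'', take near-minimizers on an exhaustion of $D$ and pass to a weak limit in $H^1_{\rm loc}(D)$.

If $|\partial D|=0$, then $J_{\lambda,g}(D)$ is the minimum of the same functional over the closure $\widetilde H$ of the restrictions of $H^1(\R^d)$. Minimizers are unique. So $D$ is stable exactly when $\widetilde H$ contains the Neumann resolvent of every $g\in\C$. These resolvents are dense in $H^1(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lip}]
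The form $\Q$ is regular on $\bar D$, and $\|\sigma\|_*<\infty$ by the trace theorem.

(a) For $w\in H^1(D)$ put $Hw(x)=\E_x[e^{-\tau_D}w(X_{\tau_D})]$. This is the $\Q_1$-orthogonal projection of $w$ onto the complement of $H^1_0(D)$ \cite[Theorem 4.3.1]{FOT}. Since $1-p_1=H1$, we get $\kappa_1(w)=\Q_1(1,Hw)=\int w\,d\omega_1$. Thus $\int g(Y)\,d\ell^1$ is the PCAF of $g\omega_1$.

We claim that $\sigma$ lies in the $\|\cdot\|_*$-closure of the cone $\{g\omega_1:0\le g\in\C\}$. Otherwise the Hahn--Banach theorem gives $w\in H^1(D)$ with $w\ge0$ $\omega_1$-a.e.\ and $\int w\,d\sigma<0$. Then $H(w^-)=0$, so $w^-\in H^1_0(D)$ has zero trace. This is a contradiction.

Choose $g_k$ with $g_k\omega_1\to\sigma/2$. For fixed $k$, Theorem \ref{T:main}(ii) gives joint convergence of $\int g_k(Y^n)\,d\ell^{n,1}$. Conclude by \eqref{E:KV} and a diagonal argument.

(b) By the same diagonal argument, it suffices to prove $\|(2\lambda)^{-1/2}\kappa_\lambda-\sigma/2\|_*\to0$ as $\lambda\to\infty$. Put $h=1-p_\lambda$, and let $\|w\|_{H^1(D)}\le1$. Then
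$$(2\lambda)^{-1/2}\kappa_\lambda(w)=(2\lambda)^{-1/2}\Q(h,w)+\sqrt{\lambda/2}\int_Dhw\,dx .$$
The function $h$ minimizes $\Q_\lambda$ on $1+H^1_0(D)$. Comparison with $(1-\sqrt\lambda\dist(\cdot,\partial D))^+$ gives $\Q(h)\le C\sqrt\lambda$. So the first term is $O(\lambda^{-1/4})$.

For the second term, note that $h\le Ce^{-c\sqrt\lambda\dist(\cdot,\partial D)}$. By a partition of unity, we may suppose that $w$ is supported in a chart $\{(y,\gamma(y)+s):0\le s<s_0\}$, with $\gamma$ Lipschitz. Replacing $w(y,\gamma(y)+s)$ by its trace $w(y,\gamma(y))$ costs at most
$$C\sqrt\lambda\int_0^\infty e^{-c\sqrt\lambda s}\sqrt s\,ds=O(\lambda^{-1/4}).$$
What remains is the integral of the trace against
$$\beta_\lambda(y)=\sqrt{\lambda/2}\int_0^{s_0}h(y,\gamma(y)+s)\,ds .$$
These functions are uniformly bounded. Where $\gamma$ is differentiable, the domain magnified by $\sqrt\lambda$ converges to a half-space. Hence $h(y,\gamma(y)+t/\sqrt\lambda)\to e^{-\sqrt2\,t/j(y)}$, with $j=(1+|\nabla\gamma|^2)^{1/2}$. By dominated convergence, $\beta_\lambda\to j/2$ in $L^2(dy)$. Since $d\sigma=j\,dy$ and the traces are bounded in $L^2$, the convergence is uniform in $w$.

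(c) We verify \eqref{E:energy} for $b_n=\sigma_n/m_n$ and $\kappa=\sigma$. Choose a smooth partition of unity $(\theta_i)$ near $\partial D$ and balls $B_i$ of directions, transversal to the boundary in the $i$th chart. We arrange that
$$\dist(z+sv,\R^d\setminus D)\ge c\,\big(\dist(z,\partial D)+s\big)$$
for $z\in\bar D\cap\operatorname{supp}\theta_i$, $v\in B_i$ and small $s\ge0$. Let $\alpha_i\in C_c^\infty(B_i)$ be probability densities, and fix a small $\delta>0$.

Transport $\sigma_n$ as follows. Move the mass at $z$ along the given short path to its endpoint $z'$. Choose $i$ with probability $\theta_i(z')$, and $v$ with density $\alpha_i$. Then follow a self-avoiding lattice path, within distance $d\eps$ of the segment $[z',z'+\delta v]$, to the vertex nearest to $z'+\delta v$. If $R$ is large, this path lies in $D$.

For fixed $i$ and $v$, each edge is used by a bounded number of points $z$. Indeed, these points lie within $C\eps$ of the boundary and within $C\eps$ of a line transversal to it. Let $g_{n,\delta}$ be the density of the transported measure with respect to $m_n$. Summing over the edges with both ends in $D\setminus D^{-C\delta}$, we get
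$$|\<b_n-g_{n,\delta},w\>|\le C\eps^{d-1}\sum_e|\Delta_ew|\le C\Big(\eps^{2d-2}\sum_e\frac1{c_n(e)}\Big)^{1/2}\Q_n(w)^{1/2}.$$
Since $\sigma_n\to\sigma$ and the $\alpha_i$ are smooth, $g_{n,\delta}$ converges uniformly to the density $g_\delta\in C_c^\infty(D)$ obtained by transporting $\sigma$ in the same way. Integration along the segments gives $\|\sigma-g_\delta\|_*\le C\sqrt\delta$. Let $\delta\to0$ and use \eqref{E:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wall}]
Here $\Gamma(f)=\frac12\|\nabla f\|^2_{L^2(0,1)}\,m$, and smooth cylinder functions are dense in $\F$. The minimum of the bridge has a continuous law, so $\partial D$ is negligible. Let $\phi(x)=\sin\pi x$ and $O_s=D+s\phi$. Then $\bar O_s\subset O_{s'}$ for $s'<s$.

By Lemma \ref{L:levels}, some $O_s$ is exit-regular. By the Cameron--Martin and Girsanov theorems, the laws of $X$ and $X+s\phi$ under $\P_m$ are equivalent on each finite time interval. Hence $D$ is exit-regular.

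For stability, fix $\lambda$ and $g$. For $s>0$, let $f_s$ be a smooth cylinder function, bounded by $\|g\|_\infty+1$, which attains $J_{\lambda,g}(O_s)$ up to an error $s$. Put $\xi(h)=\int_0^1h\phi$. Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=1$ on $[-1,1]$ and $\theta=0$ off $[-2,2]$. Use
$$f(h)=\theta(\xi(h)/N)\,f_s(h+s\phi)$$
as a competitor for $J_{\lambda,g}(D)$. On $\{|\xi|\le2N\}$, the Cameron--Martin density of the shift by $s\phi$ tends to $1$ uniformly as $s\to0$. The factor $\theta(\xi/N)$ adds $O(1/N)$ to the gradient. Since $g$ is Lipschitz,
$$J_{\lambda,g}(D)\le\sup_{s>0}J_{\lambda,g}(O_s)+C/N+C\,m(|\xi|>N).$$
Letting $N\to\infty$ shows that $D$ is stable.

By Proposition \ref{P:mosco}, $\Q$ is the closure of $\frac12\int_D\|\nabla f\|^2dm$. Zambotti \cite{Z} proved that the Markov process of this form is the Nualart--Pardoux solution reflected at $-a$.
\end{proof}

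\section{Extensions}

\noindent{\bf Arbitrary domains.} Stability is needed in Theorem \ref{T:main} because a confinement may see $D$ from outside. For elliptic lattice walks confined from inside, no condition on $D$ remains. The next result extends the invariance principle of \cite{BC13} to oscillating conductances and measurable coefficients, and it adds the local time.

\begin{thm}
In the Euclidean setting, let $V_n=\eps\Z^d$ with $\eps=\eps_n\to0$, and $m_n\equiv\eps^d$. Let $c_n$ be nearest neighbor conductances with $C^{-1}\le\eps^{2-d}c_n\le C$, and assume \eqref{B}. Let $D$ be any nonempty bounded open set, and use the plain confinement to $D^{-2\sqrt d\,\eps}$. Then the conclusions of Theorem \ref{T:main}(i) and (ii) hold, with $\Q$ defined by \eqref{E:neumann}.
\end{thm}

\begin{proof}
The cubes of side $\eps$ centered at the points of $W_n$ lie in $D$ and exhaust it. So $m_n|_{W_n}\to m|_D$. This is all that the lower bound in \eqref{E:sandwich} requires. With \eqref{E:inner}, it gives $\liminf J^n_{\lambda,g}\ge I_{\lambda,g}$.

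For the upper bound, let $u\in H^1(D)$ and let $\bar u_n(x)$ be its mean over the cube at $x$. By the Poincar\'e inequality, $\eps^{d-2}(\Delta\bar u_n)^2$ is at most $C\int|\nabla u|^2$ over the two cubes involved. Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $D^{-\delta}$. Take $f\in H^1(\R^d)$ equal to $u$ near $\operatorname{supp}\chi$, and $f_n\rec f$. Put
$$u_n=\chi f_n+(1-\chi)\bar u_n .$$
Then $u_n\to u$. The part of $\Delta u_n$ containing $\Delta\chi$ has vanishing energy, since $f_n-\bar u_n\to0$ in $L^2$ near $\operatorname{supp}\chi$. Convexity and Lemma \ref{L:cutoff}(b) give
$$\limsup_n\Q_n(u_n)\le\Q(u)+C\int_{D\setminus D^{-2\delta}}|\nabla u|^2dx .$$
Letting $\delta\to0$ shows that $J^n_{\lambda,g}\to I_{\lambda,g}$. So Lemma \ref{L:KS} applies to $\Q_n$ and $\Q$.

The forward and backward martingales of the coordinate functions have jumps at most $\eps$ and uniformly Lipschitz brackets. As in \cite{BC08}, the Lyons--Zheng decomposition gives tightness with continuous limits. This proves (i), and hence Lemma \ref{L:AF}.

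The proof of (ii) used exit-regularity only to show that $\zeta_n\to\tau_D$. We always have $\liminf\zeta_n\ge\tau_D$, so each weak limit point $p'$ of $p_n$ satisfies $p'\ge p$. Extended by zero, $p_n$ satisfies $\cE_{n,\lambda}(p_n)=\lambda\<1,p_n\>$. By ellipticity, its multilinear interpolation is bounded in $H^1_0(D)$. Hence $p'\in H^1_0(D)$ and
$$\cE_\lambda(p')\le\lambda\<1,p'\>=\cE_\lambda(p,p').$$
It follows that $\cE_\lambda(p'-p)\le\lambda\<1,p-p'\>\le0$. Thus $p_n\weak p$, which forces $e^{-\lambda\zeta_n}\to e^{-\lambda\tau_D}$ in probability. The rest of the proof of (ii) is unchanged.
\end{proof}

\noindent{\bf Fixed starting points.} Hypothesis \eqref{B} says nothing about a single vertex. To start the chain from a given point, it is enough to add regularity of the free chain near that point.

\begin{thm}
In the setting of Theorem \ref{T:lip}, let $x_n\in V_n$ converge to $x\in D$. Suppose that $X^n$ started at $x_n$ converges to $X$ started at $x$. Suppose also that for every small $r>0$,
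\begin{equation}\label{E:harm}
\lim_{s\to0}\limsup_n\ \sup_h\ \max_{y\in V_n\cap B(x,s)}|h(y)-h(x_n)|=0,
\end{equation}
where $h:V_n\to[0,1]$ ranges over the functions harmonic for $X^n$ in $B(x,r)$. Then the convergences in Theorem \ref{T:main}(i), (ii) and Theorem \ref{T:lip} hold with $Y^n_0=x_n$ and $Y_0=x$.
\end{thm}

\begin{proof}
Take $r$ with $B(x,3r)\subset D$, and let $\nu_n^s$ be the normalized restriction of $m_n$ to $B(x,s)$. By \eqref{E:harm}, the exit distributions from $B(x,r)$ under $\delta_{x_n}$ and under $\nu_n^s$ are close in total variation when $s$ is small and $n$ is large. In both cases the exit position lies in $B(x,2r)$ with probability tending to one. So the two confined chains can be coupled to agree after their respective exit times, with high probability. Before these times they stay in $B(x,r)$ and accumulate no local time. The exit times tend to $0$ in probability as $n\to\infty$ and then $r\to0$.

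The same coupling applies to $Y$, by the De Giorgi--Nash theorem. So the law of $Y$ and its local time, started from normalized $m|_{B(x,s)}$, tends to the law from $x$ as $s\to0$.

Now choose $r_n,s_n\to0$ by a diagonal argument. We can arrange that the pair started from $\nu_n^{s_n}$ converges to the law from $x$, that the coupling succeeds with probability tending to one, and that the exit times tend to zero. The limit has continuous paths, so the pair started from $x_n$ has the same limit.
\end{proof}

Condition \eqref{E:harm} follows from an elliptic Harnack inequality, with a uniform constant, for the free chains on macroscopic balls around $x$. No estimate near $\partial D$ is involved.

\end{document}
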